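\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{prob}{Main Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dlat}{\delta_{\mathrm{lat}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title[]{Packing Densities of Cartesian Products of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the behavior of the translative packing density $\delta$ under Cartesian products. Zong asked whether $\delta(K\times L)=\delta(K)\delta(L)$ for all convex bodies, and Gargava recently found a counterexample. We determine exactly which bodies obey this formula, and by how much the others violate it. For every convex body $K\subset\R^d$ we prove that
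$$
\sup_L \frac{\delta(K\times L)}{\delta(L)}=\frac{2^d\vol(K)}{\vol(K-K)},
$$
where $L$ runs over the convex bodies of all dimensions. Hence the formula holds for all $L$ if and only if $K-K$ tiles space by translations. We also show that the failure can be exponential in the dimension, even for two equal factors: for all large $n$ there is a symmetric convex body $C\subset\R^n$ such that $C\times C$ has a lattice packing of density at least $e^{n/4000}\delta(C)^2$. The bodies are obtained by cutting caps from a ball along a random lattice, and all their translative packings are controlled by combining Blichfeldt's method with Ramsey's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\emph{If we know the best way to pack each of two convex bodies, do we know the best way to pack their product?} Write $\delta(K)$ for the largest density of a packing by translates of a convex body $K$, and $\dlat(K)$ for the largest density of a lattice packing. The product of two packings is a packing, so
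\begin{equation}\label{eq:trivial}
\delta(K\times L)\geq \delta(K)\delta(L)\qquad\text{and}\qquad \dlat(K\times L)\geq \dlat(K)\dlat(L).
\end{equation}
In 1948, Chalk and Rogers \cite{CR} and Yeh \cite{Y} proved that the second inequality is an equality for cylinders in $\R^3$. Cassels \cite{Ca} asked whether it can ever be strict for symmetric convex bodies, and Zong \cite{Z} asked whether equality always holds in either of the two. In 2026, Gargava \cite{G} disproved both product formulas, as well as the corresponding one for packings by congruent copies. To our knowledge, this is the closest earlier work to ours.

\subsection{Motivation}
Once the formula is known to have an exception, two questions remain.
\begin{itemize}
\item Which bodies $K$ satisfy $\delta(K\times L)=\delta(K)\delta(L)$ for every $L$?
\item How large can the ratio between the two sides be, for a given $K$ or in a given dimension?
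\end{itemize}
Theorem \ref{thm:universal} settles the first question, and the second one for a given $K$. Theorem \ref{thm:square} shows that the largest ratio grows exponentially with the dimension.

Both questions have classical counterparts for finite graphs, where the independence number $\alpha$ replaces the density and the strong product $\boxtimes$ replaces the Cartesian product. Shannon \cite{Sh} observed that $\alpha$ is not multiplicative. Rosenfeld \cite{Ro} and Hales \cite{H} showed that $\sup_H\alpha(G\boxtimes H)/\alpha(H)$ is the fractional packing number of $G$, while Erd\H{o}s, McEliece and Taylor \cite{EMT} and Alon and Orlitsky \cite{AO} related the largest gaps to Ramsey graphs. These constructions use complementary graphs, and complementation has no analogue for convex bodies.

There is also a difficulty on the side of upper bounds. To prove that the first inequality in \eqref{eq:trivial} is strict, one has to control \emph{all} translative packings of both factors, and $\delta$ is known for very few bodies. In particular, one cannot amplify a single counterexample by taking powers. This would require good upper bounds for $\delta(K^k)$ and $\delta(L^k)$, and the failure of the formula deprives us of them.

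\subsection{Main results}
Consider first the disk $B_2$, which has packing density $\pi/\sqrt{12}$. Almost every slice of a packing of $B_2\times L$ in the direction of $L$ is a packing of $L$. Thus
$$
\frac{\pi}{\sqrt{12}}\leq\frac{\delta(B_2\times L)}{\delta(L)}\leq 1.
$$
The product formula predicts the left endpoint. We show that the ratio comes arbitrarily close to the right one, so a suitable second factor makes the disk as efficient as a square. The same happens for every symmetric convex body.

\begin{theorem}\label{thm:universal}
Let $K\subset\R^d$ be a convex body. Then
$$
\sup_L\frac{\delta(K\times L)}{\delta(L)}=\frac{2^d\vol(K)}{\vol(K-K)},
$$
where $L$ runs over all convex bodies of all dimensions, or only over the symmetric ones. In particular, $\delta(K\times L)=\delta(K)\delta(L)$ holds for every $L$ if and only if $K-K$ tiles $\R^d$ by translations.
\end{theorem}

The convex bodies that tile by translations were characterized by Venkov \cite{V} and McMullen \cite{M}, so the criterion is explicit. For instance, a triangle obeys the formula with every partner, while a tetrahedron does not, and neither does any ball of dimension at least two.

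Our second result concerns the product of a body with itself.

\begin{theorem}\label{thm:square}
For every sufficiently large $n$ there is a symmetric convex body $C\subset\R^n$ such that
$$
\delta(C\times C)\geq\dlat(C\times C)\geq e^{n/4000}\,\delta(C)^2.
$$
\end{theorem}

Every symmetric convex body $C\subset\R^n$ satisfies $\delta(C\times C)\leq\delta(C)$ by slicing, and $\delta(C)\geq 2^{-n}$ by taking a saturated packing. So the ratio in Theorem \ref{thm:square} never exceeds $2^n$, and exponential growth is the correct order. We have not determined the best exponent.

\section{Further main results}

A \emph{convex body} is a compact convex set with nonempty interior, and it is \emph{symmetric} if $K=-K$. We write $B_n$ for the closed Euclidean unit ball in $\R^n$, $\omega_n$ for its volume, and $Q_n=[-\frac12,\frac12]^n$. Given a symmetric convex body $D\subset\R^n$, we call a set $X\subset\R^n$ \emph{$D$-admissible} if $p-q\notin\inte D$ for all distinct $p,q\in X$. We put
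$$
\lambda(D)=\sup_X\ \limsup_{R\to\infty}\frac{\#(X\cap RQ_n)}{R^n},
$$
the supremum being over $D$-admissible sets. Since $X+K$ is a packing exactly when $X$ is $(K-K)$-admissible, we have
\begin{equation}\label{eq:delta}
\delta(K)=\vol(K)\,\lambda(K-K).
\end{equation}
Restricting $X$ to lattices gives $\dlat(K)$. Everything in this paper reduces to the following task.

\smallskip
\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxrule-2\fboxsep}
\begin{prob}
Given a symmetric convex body $A\subset\R^m$, find a symmetric convex body $L\subset\R^n$ and a lattice packing of $A\times L$ whose density is not much smaller than that of the best translative packing of $L$ alone.
\end{prob}
\end{minipage}}
\smallskip

When $A$ is a high power of a fixed body, we solve this with an arbitrarily small loss per factor. Theorem \ref{thm:universal} then follows by adding the factors one at a time.

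\begin{theorem}\label{thm:powers}
Let $K\subset\R^d$ be a symmetric convex body and let $\eta>0$. For every sufficiently large $k$ there is a symmetric convex body $L\subset\R^{10dk}$ such that
$$
\dlat(K^k\times L)\geq e^{-\eta k}\,\delta(L).
$$
\end{theorem}

The same construction gives an exponential gap in which one factor is a Euclidean ball.

\begin{theorem}\label{thm:ball}
For every sufficiently large $m$ there is a symmetric convex body $L\subset\R^{5m}$ such that
$$
\dlat(B_m\times L)\geq 2^{0.09m}\,\delta(B_m)\delta(L).
$$
\end{theorem}

Since $\dlat\leq\delta$, Theorems \ref{thm:square} and \ref{thm:ball} give exponential gaps in the problem of Cassels too. We also obtain the following.

\begin{corollary}\label{cor:lattice}
If $K$ is a convex body and $K-K$ does not tile by translations, then there is a symmetric convex body $L$ with $\dlat(K\times L)>\dlat(K)\dlat(L)$.
\end{corollary}

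Let us describe the method. We choose the packing before the body. We take a random lattice in $\R^m\times\R^n$, start with the ball $\sqrt2B_n$ as a candidate for $L-L$, and cut off a cap for each lattice vector that causes an overlap. The work lies in showing that no translative packing of $L$ can profit much from these cuts.

For the uncut ball, an admissible set has boundedly many points in $(1-\ep)B_n$. This is the observation behind Blichfeldt's bound for sphere packings \cite{B}. We prove that it survives the cuts, once a small part of $(1-\ep)B_n$ is discarded. A large admissible set would need many cuts, and Ramsey's theorem forces the lattice vectors responsible for them to contain a large sumset. A random lattice has no such sumset in the relevant region. For Theorem \ref{thm:square} we add a random two-coloring, following Erd\H{o}s's lower bound for Ramsey numbers \cite{E} and the use of Ramsey graphs in \cite{EMT,AO}.

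Our bodies are not explicit and their dimensions are large. We leave two questions open.

\begin{question}
What is the least dimension of a convex body $L$ with $\delta(B_2\times L)>\delta(B_2)\delta(L)$?
\end{question}

\begin{question}
Are there symmetric convex bodies $C\subset\R^n$ with $\delta(C\times C)\geq 2^{n-o(n)}\delta(C)^2$?
\end{question}

\section{Generalities}

We begin with two standard facts about densities. For a convex body $K\subset\R^d$ we set
$$
K_0=\tfrac12(K-K)\qquad\text{and}\qquad \beta(K)=\frac{\vol(K)}{\vol(K_0)}=\frac{2^d\vol(K)}{\vol(K-K)}.
$$

\begin{lemma}\label{lem:slice}
For all convex bodies $K\subset\R^d$ and $L\subset\R^n$ we have
$$
\delta(K)=\beta(K)\delta(K_0),\qquad \delta(K\times L)=\beta(K)\delta(K_0\times L),\qquad \delta(K_0\times L)\leq\delta(L).
$$
The two equalities also hold for $\dlat$.
\end{lemma}

\begin{proof}
The equalities follow from \eqref{eq:delta}, because $K-K=K_0-K_0$. For the inequality, take a packing of $K_0\times L$, keep the bodies contained in $RQ_{d+n}$, and repeat them with period $R\Z^{d+n}$. Letting $R\to\infty$, we see that it suffices to treat packings with such a period. For almost every $y\in\R^d$, the slice over $y$ is an $R\Z^n$-periodic packing by translates of $L$, so it has density at most $\delta(L)$. Fubini's theorem concludes the proof.
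\end{proof}

\begin{lemma}\label{lem:window}
Let $W\subset\R^n$ be a bounded Borel set of positive volume. If every $D$-admissible subset of $W$ has at most $N$ points, then $\lambda(D)\leq N/\vol(W)$.
\end{lemma}

\begin{proof}
Let $W\subset R_0Q_n$ and let $X$ be $D$-admissible. Then $\#((X-z)\cap W)\leq N$ for all $z$. Integrating over $z\in(R+R_0)Q_n$ gives $\#(X\cap RQ_n)\vol(W)\leq N(R+R_0)^n$.
\end{proof}

The next lemma has constants that do not depend on the dimension. This is what will allow us to apply Ramsey's theorem.

\begin{lemma}\label{lem:relations}
Let $M$ be a lattice in a normed space, and assume that its nonzero vectors have norm at least $1/2$.
\begin{enumerate}
\item[(i)] A subspace of dimension at most $j$ contains at most $(4R+1)^j$ vectors of $M$ of norm at most $R$.
\item[(ii)] Any linearly dependent list of $T$ vectors of $M$ of norm at most $1$ satisfies a nontrivial linear relation with integer coefficients of absolute value at most $(4T)^T$.
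\end{enumerate}
\end{lemma}

\begin{proof}
For (i), work inside the subspace. The open balls of radius $1/4$ around the vectors in question are disjoint and lie in a ball of radius $R+1/4$, and we compare volumes.

For (ii), let $H=(4T)^T$ and form the $(H+1)^T$ combinations with coefficients in $\{0,\dots,H\}$. By (i), they take at most $(4TH+1)^{T-1}$ values, and
$$
(4TH+1)^{T-1}\leq(4T)^{T-1}(H+1)^{T-1}<(H+1)^T.
$$
So two of the combinations coincide.
\end{proof}

We now measure the sumsets that fit in a symmetric convex body $D\subset\R^n$. For $r\geq1$, let $Z_r(D)\subset(\R^n)^{2r}$ be the set of tuples $(b_1,\dots,b_r,c_1,\dots,c_r)$ for which there is $a\in\R^n$ with
$$
a+b_i+c_j\in D\quad\text{for all } 0\leq i,j\leq r,\qquad\text{where } b_0=c_0=0.
$$
This set is compact. Put $\zeta_r(D)=\vol(Z_r(D))^{1/(2r)}$. Directly from the definition,
\begin{equation}\label{eq:zeta}
\zeta_r(D\times D')=\zeta_r(D)\zeta_r(D')\qquad\text{and}\qquad\zeta_r(cD)=c^n\zeta_r(D)\quad(c>0).
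\end{equation}

\begin{lemma}\label{lem:sumsets}
The following estimates hold.
\begin{enumerate}
\item[(i)] For every symmetric convex body $K\subset\R^d$, we have $\limsup_{r\to\infty}\zeta_r(2K)\leq\vol(K)$.
\item[(ii)] For all $r$ and $n$, we have $\zeta_r(\sqrt2B_n)\leq(e(r+1))^{n/(2r)}(2\pi e/n)^{n/2}$. Hence, given $\ep>0$, we have $\zeta_r(\sqrt2B_n)\leq e^{\ep n}\omega_n$ whenever $r$ and $n$ are large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $h>0$ and tile $\R^d$ by a grid of closed cubes of side $h$. Given a tuple in $Z_r(2K)$, let $P$ be the union of the cubes containing some $b_i$, and let $P'$ be the union of those containing some $c_j$. Then $a+P+P'\subset 2K+[-2h,2h]^d$. The Brunn--Minkowski inequality for compact sets and the arithmetic-geometric mean inequality give
$$
\sqrt{\vol(P)\vol(P')}\leq 2^{-d}\vol(P+P')\leq\vol(K+[-h,h]^d)=:V_h.
$$
All the $b_i$ and $c_j$ lie in $4K$, so the number of possible pairs $(P,P')$ is at most a constant $C_h$ independent of $r$. The tuple belongs to $P^r\times(P')^r$, and therefore $\vol(Z_r(2K))\leq C_hV_h^{2r}$. Let $r\to\infty$ and then $h\to0$.

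(ii) Let $\bar b$ be the mean of $b_0,\dots,b_r$ and let $\Phi(b)=\sum_{i=0}^r|b_i-\bar b|^2$. Averaging $|a+b_i+c_j|^2\leq2$ over $i$ and $j$ gives $\Phi(b)+\Phi(c)\leq2(r+1)$. In each of the $n$ coordinates, $\Phi$ is a quadratic form in $r$ variables with matrix $I-\frac1{r+1}\mathbf{1}\mathbf{1}^\top$, whose determinant is $1/(r+1)$. Thus
$$
\vol(Z_r(\sqrt2B_n))\leq e^{n(r+1)}\left(\int_{(\R^n)^r}e^{-n\Phi(b)/2}\,db\right)^2=e^{n(r+1)}\left(\frac{2\pi}{n}\right)^{rn}(r+1)^n.
$$
This is the first claim. The second follows from Stirling's formula $\omega_n=(2\pi e/n)^{n/2}e^{o(n)}$.
\end{proof}

Finally, we recall two classical tools. A \emph{random lattice of density $\Lambda$} in $\R^j$ is a lattice of covolume $1/\Lambda$ chosen according to the $\mathrm{SL}_j(\R)$-invariant probability measure. Its law is invariant under all orthogonal maps. The mean value theorem of Siegel \cite{Si} and Rogers \cite{R} states that, for $1\leq r<j$ and every Borel set $Z\subset(\R^j)^r$,
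\begin{equation}\label{eq:siegel}
\mathbb{E}\,\#\{(v_1,\dots,v_r)\in M^r\cap Z: v_1,\dots,v_r\text{ are linearly independent}\}=\Lambda^r\vol(Z).
\end{equation}
The product Ramsey theorem \cite[Section 5.1]{GRS} states that for all $t,u,c$ there is $N_1$ with the following property. If the pairs $(I,J)$ of $t$-element subsets of $\{1,\dots,N_1\}$ are colored with $c$ colors, then there are sets $I_0,J_0$ of size $u$ such that all pairs with $I\subset I_0$ and $J\subset J_0$ have the same color.

\section{Constructions via random lattices}

We say that $x\in\R^n\setminus\{0\}$ \emph{cuts} $w\in\R^n$ if $w\cdot x\geq|x|^2$. This is equivalent to each of the inequalities
\begin{equation}\label{eq:cut}
|x-w/2|\leq|w|/2\qquad\text{and}\qquad|w-x|^2\leq|w|^2-|x|^2.
\end{equation}
For a finite set $S=-S\subset\R^n\setminus\{0\}$, define the symmetric convex body
$$
D(S)=\{w\in\sqrt2B_n: w\cdot x\leq|x|^2\text{ for all }x\in S\}.
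$$
A vector $w$ lies outside $\inte D(S)$ if and only if $|w|\geq\sqrt2$ or some $x\in S$ cuts $w$. Every nonzero vector cuts itself, so
\begin{equation}\label{eq:avoid}
S\cap\inte D(S)=\emptyset.
\end{equation}

All our upper bounds come from the next proposition. In it, $n$ tends to infinity along some sequence, and $m$, $E$, $\Omega$ and $\Lambda$ may depend on $n$. Points of $\R^m\times\R^n$ are written $(y,x)$.

\begin{proposition}\label{prop:key}
Let $E\subset\R^m$ be a symmetric convex body, let $G=E\times\sqrt2B_n$, let $\Omega=-\Omega$ be a Borel subset of $G$, and let $\Lambda>0$. Assume that, for some fixed $r$ and all large $n$,
\begin{enumerate}
\item[(a)] $\Lambda\vol(\frac12G)=o(1)$;
\item[(b)] $\Lambda\vol\{(y,x)\in\Omega:|x|\leq\rho\}\leq(1.1\rho)^n$ for all $0<\rho\leq1$;
\item[(c)] $\Lambda\vol\{(y,x)\in\Omega:|x-z|\leq\frac34\}\leq0.91^n$ for all $|z|\leq\frac34$;
\item[(d)] $\Lambda\zeta_r(G)=o(1)$.
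\end{enumerate}
Let $M\subset\R^m\times\R^n$ be a random lattice of density $\Lambda$, and let
$$
S=\{x:(y,x)\in(M\cap\Omega)\setminus\{0\}\text{ for some }y\}.
$$
Then for every $0<\ep<1/10$ there is $N=N(r,\ep)$ such that the following holds with probability $1-o(1)$. We have $0\notin S$, and there is a compact set $F\subset\R^n$ with $\vol(F)\leq0.8^n\omega_n$ such that every $D(S)$-admissible subset of $(1-\ep)B_n\setminus F$ has fewer than $N$ points.
\end{proposition}

\begin{proof}
Set $t=100$. We give $\R^{m+n}$ the norm whose unit ball is $G$, and keep the notation $|\cdot|$ for the Euclidean norm.

\step{1} We claim that, with probability $1-o(1)$, the following five statements hold.
\begin{enumerate}
\item[(I)] Every nonzero vector of $M$ has norm at least $1/2$.
\item[(II)] Every $x\in S$ satisfies $|x|\geq0.9$.
\item[(III)] The set $S\cap B_n$ has at most $1.2^n$ points.
\item[(IV)] No linearly independent $2r$-tuple of vectors of $M$ lies in $Z_r(G)$.
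\item[(V)] Suppose that $p_1,\dots,p_t,q_1,\dots,q_t\in B_n$ satisfy $|p_i-q_j|\leq\sqrt2$, and that $v_{ij}=(y_{ij},x_{ij})\in M\cap\Omega$ are such that $x_{ij}$ cuts $p_i-q_j$ for all $i,j$. Then the $t^2$ vectors $v_{ij}$ are linearly dependent.
\end{enumerate}
We use \eqref{eq:siegel} and Markov's inequality. Statements (I) and (IV) follow from (a) and (d). By (b), statements (II) and (III) fail with probability at most $0.99^n$ and $(1.1/1.2)^n$, respectively.

For (V), fix a $\frac1{25}$-net of $B_n$ with at most $51^n$ points. Given a configuration violating (V), move the $p_i$ and $q_j$ to nearest net points $p_i'$ and $q_j'$, and put $z_{ij}=(p_i'-q_j')/2$. By \eqref{eq:cut}, both $|z_{ij}|$ and $|x_{ij}-z_{ij}|$ are at most $\frac{\sqrt2}2+\frac1{25}<\frac34$. There are at most $51^{2tn}$ choices for the net points. For each choice, (c) and \eqref{eq:siegel} bound the expected number of linearly independent arrays $(v_{ij})$ by $0.91^{t^2n}$. So (V) fails with probability at most
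$$
(51^2\cdot0.91^{100})^{100n}<4^{-100n}.
$$

From now on, fix a lattice satisfying (I)--(V). Let $F$ be the union of the closed balls of radius $2/3$ centered at the points of $S\cap B_n$. By (III), $\vol(F)\leq0.8^n\omega_n$.

\step{2} We now choose $N$. Put
$$
s=\lceil8/\ep\rceil,\qquad u=s(9^{2r}+1),\qquad H=(4t^2)^{t^2}.
$$
Let $N_1$ be given by the product Ramsey theorem for $t$-element subsets, $(2H+1)^{t^2}$ colors, and homogeneous sets of size $u+t-1$. Let $N$ be such that every $s$-coloring of the pairs of an $N$-element set has a monochromatic subset of size $2N_1$. These numbers depend only on $r$ and $\ep$.

Suppose, for a contradiction, that $(1-\ep)B_n\setminus F$ contains a $D(S)$-admissible set of $N$ points. Split $[-1,1]$ into $s$ intervals of equal length, and color each pair of points by an interval containing its inner product. We obtain a subset $X$ of size $2N_1$ and a number $g\geq-1$ such that
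$$
g\leq p\cdot q\leq g+\ep/4\qquad\text{for all distinct }p,q\in X.
$$
If $\bar q$ is the mean of $s$ distinct points of $X$, then
\begin{equation}\label{eq:mean}
0\leq|\bar q|^2\leq\frac1s+\Big(1-\frac1s\Big)\Big(g+\frac\ep4\Big)\leq g+\frac\ep4+\frac2s\leq g+\frac\ep2.
\end{equation}
In particular $g\geq-\ep/2$, so $|p-q|^2\leq2(1-\ep)^2+\ep<2$ for distinct $p,q\in X$. Since $X$ is admissible, each such difference is cut by some element of $S$.

\step{3} We claim that, for $p\in X$, no single $x\in S$ cuts $p-q$ for $s$ different points $q\in X\setminus\{p\}$. Otherwise $x$ also cuts $p-\bar q$, where $\bar q$ is the mean of these points. By \eqref{eq:mean},
$$
|p-\bar q|^2+|\bar q|^2=|p|^2-2p\cdot\bar q+2|\bar q|^2\leq(1-\ep)^2-2g+2g+\ep\leq1.
$$
Together with \eqref{eq:cut} and (II), this gives
$$
|p-\bar q-x|^2+|\bar q|^2\leq1-|x|^2\leq0.19.
$$
Hence $|x|\leq1$ and $|p-x|\leq|p-\bar q-x|+|\bar q|\leq\sqrt{0.38}<2/3$. Thus $p\in F$, which is false. This proves the claim.

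\step{4} Label the points of $X$ as $p_1,\dots,p_{N_1},q_1,\dots,q_{N_1}$. For all $i,j$, choose $v_{ij}=(y_{ij},x_{ij})\in M\cap\Omega$ such that $x_{ij}$ cuts $p_i-q_j$. We show that a large part of this array is additive.

Let $I=\{i_1<\dots<i_t\}$ and $J=\{j_1<\dots<j_t\}$. By (I), (V) and Lemma \ref{lem:relations}(ii), there is a nonzero integer matrix $(k_{\mu\nu})$, with entries bounded by $H$ in absolute value, such that
\begin{equation}\label{eq:relation}
\sum_{\mu,\nu=1}^tk_{\mu\nu}\,v_{i_\mu j_\nu}=0.
\end{equation}
Color $(I,J)$ by one such matrix. By the choice of $N_1$, there are sets $I_0,J_0$ of size $u+t-1$ such that one matrix works for all $I\subset I_0$ and $J\subset J_0$. Fix $\mu,\nu$ with $k_{\mu\nu}\neq0$.

Set aside the first $\mu-1$ and the last $t-\mu$ elements of $I_0$, and let $I'$ consist of the remaining $u$ elements. Define $J'\subset J_0$ in the same way, using $\nu$. Given $i\in I'$ and $j\in J'$, apply \eqref{eq:relation} to the sets formed by $i$ and $j$ together with the elements set aside. The relation takes the form
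$$
k_{\mu\nu}v_{ij}+f(i)+f'(j)=0,
$$
where $f(i)$ does not depend on $j$ and $f'(j)$ does not depend on $i$. Fix $i_*\in I'$ and $j_*\in J'$, and put
$$
a=v_{i_*j_*},\qquad b_i=v_{ij_*}-a,\qquad c_j=v_{i_*j}-a.
$$
It follows that
\begin{equation}\label{eq:additive}
a+b_i+c_j=v_{ij}\in G\qquad\text{for all }i\in I',\ j\in J'.
\end{equation}
The $b_i$ and $c_j$ are vectors of $M$ of norm at most $2$, and $b_{i_*}=c_{j_*}=0$.

\step{5} If $s$ of the vectors $c_j$ were equal, then for fixed $i$ the corresponding $x_{ij}$ would be equal, contrary to Step 3. The same applies to the $b_i$, because $-x_{ij}\in S$ cuts $q_j-p_i$. So each of the two families takes more than $9^{2r}$ distinct values. By Lemma \ref{lem:relations}(i), neither family is contained in a subspace of dimension at most $2r$.

We can therefore select, one at a time, $r$ of the $b_i$ and $r$ of the $c_j$ that together are linearly independent. By \eqref{eq:additive}, they form a tuple in $Z_r(G)$. This contradicts (IV) and finishes the proof.
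\end{proof}

\section{Proof of Theorems \ref{thm:powers} and \ref{thm:ball}}

We treat both theorems at once. Define a symmetric convex body $A\subset\R^m$, a dimension $n$ and a number $V$ by
\begin{align*}
A&=K^k, & m&=dk, & n&=10m, & V&=\vol(A) &&\text{for Theorem \ref{thm:powers}},\\
A&=\tfrac1{\sqrt2}B_m, & && n&=5m, & V&=\omega_m &&\text{for Theorem \ref{thm:ball}}.
\end{align*}
Let $E=2A$. In both cases $\vol(E)=2^{n/10}V$. Fix $0<\ep<1/10$ and take
$$
\Omega=G=E\times\sqrt2B_n\qquad\text{and}\qquad\Lambda=\frac{e^{-3\ep n}}{V\omega_n}.
$$

We check the hypotheses of Proposition \ref{prop:key}. Since $2^{1/10}<1.1$, every ball $U\subset\R^n$ of radius $\rho$ satisfies $\Lambda\vol(E\times U)\leq(1.1\rho)^n$. This gives (b), and it gives (a) and (c) on taking $\rho=1/\sqrt2$ and $\rho=3/4$. By \eqref{eq:zeta} and Lemma \ref{lem:sumsets}, we can fix $r$ so that, for all large $n$,
$$
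\zeta_r(E)\leq e^{\ep n}V\qquad\text{and}\qquad\zeta_r(\sqrt2B_n)\leq e^{\ep n}\omega_n.
$$
Indeed, in the first case we choose $r$ with $\zeta_r(2K)\leq e^\ep\vol(K)$ and use $\zeta_r(E)=\zeta_r(2K)^k$, and in the second case $E=\sqrt2B_m$. Hence $\Lambda\zeta_r(G)\leq e^{-\ep n}$, which gives (d).

For large $n$, fix a lattice $M$ for which the conclusion of the proposition holds, and let $L=\frac12D(S)$. If a nonzero $(y,x)\in M$ belonged to $\inte E\times\inte D(S)$, we would have $x\in S$, contrary to \eqref{eq:avoid}. So $M$ packs $A\times L$, and
$$
\dlat(A\times L)\geq\Lambda\vol(A)\vol(L)=e^{-3\ep n}\,\frac{\vol(A)}{V}\cdot\frac{\vol(L)}{\omega_n}.
$$
On the other hand, apply Lemma \ref{lem:window} with $W=(1-\ep)B_n\setminus F$. Since $1-\ep>\max\{0.8,e^{-2\ep}\}$, for large $n$ we get
$$
\delta(L)\leq\frac{N\vol(L)}{((1-\ep)^n-0.8^n)\,\omega_n}\leq e^{2\ep n}\,\frac{\vol(L)}{\omega_n}.
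$$
We conclude that
\begin{equation}\label{eq:ratio}
\dlat(A\times L)\geq e^{-5\ep n}\,\frac{\vol(A)}{V}\,\delta(L).
\end{equation}

In the first case $\vol(A)=V$, and choosing $\ep\leq\eta/(50d)$ proves Theorem \ref{thm:powers}.

In the second case $\vol(A)/V=2^{-m/2}$, and $\dlat(A\times L)=\dlat(B_m\times L)$ by linear invariance. Kabatiansky and Levenshtein \cite{KL} proved that $\delta(B_m)\leq2^{-0.599m+o(m)}$. So \eqref{eq:ratio} gives
$$
\dlat(B_m\times L)\geq e^{-25\ep m}\,2^{0.099m-o(m)}\,\delta(B_m)\delta(L),
$$
and Theorem \ref{thm:ball} follows by taking $\ep$ small.\qed

\section{Proof of Theorem \ref{thm:universal} and Corollary \ref{cor:lattice}}

Lemma \ref{lem:slice} shows that $\delta(K\times L)\leq\beta(K)\delta(L)$ for every convex body $L$. For the reverse bound, let $\eta>0$ and apply Theorem \ref{thm:powers} to $K_0$, obtaining $k$ and $L$. Put $L_0=L$ and $L_{j+1}=K_0\times L_j$. These bodies are symmetric, and
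$$
\prod_{j=0}^{k-1}\frac{\delta(K_0\times L_j)}{\delta(L_j)}=\frac{\delta(K_0^k\times L)}{\delta(L)}\geq e^{-\eta k}.
$$
Some factor is therefore at least $e^{-\eta}$. For that index $j$, Lemma \ref{lem:slice} gives
$$
\delta(K\times L_j)\geq e^{-\eta}\beta(K)\delta(L_j).
$$
Letting $\eta\to0$ shows that the supremum equals $\beta(K)$.

By \eqref{eq:trivial}, the product formula holds for all $L$ exactly when this supremum equals $\delta(K)=\beta(K)\delta(K_0)$, that is, when $\delta(K_0)=1$. It is classical that a convex body has translative packing density $1$ if and only if it tiles by translations; see \cite[Section 1]{BK}. This proves Theorem \ref{thm:universal}.

Since $\delta(L)\geq\dlat(L)$, the same telescoping argument works with $\dlat$ in place of $\delta$. It yields an index $j$ with
$$
\dlat(K\times L_j)\geq e^{-\eta}\beta(K)\dlat(L_j).
$$
If $K_0$ does not tile, then $\dlat(K)\leq\delta(K)<e^{-\eta}\beta(K)$ for small $\eta$. This proves Corollary \ref{cor:lattice}.\qed

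\section{Proof of Theorem \ref{thm:square}}

Now each offending lattice vector can be excluded by a cut in either of the two factors. If one of its two components is short, we cut at the longer one. If both are long, we toss a coin. Set
$$
\sigma=10^{-3},\qquad\gamma=\sigma/2,\qquad\ep=\gamma/8,\qquad\kappa=2\sqrt\sigma,\qquad\Lambda=e^{\gamma n}/\omega_n^2,
$$
and let $M\subset\R^n\times\R^n$ be a random lattice of density $\Lambda$.

\step{1} We verify the hypotheses of Proposition \ref{prop:key} for $m=n$ and
$$
E=(1-\sigma)\sqrt2B_n,\qquad G=E\times\sqrt2B_n,\qquad\Omega=\{(y,x)\in G:|y|\leq|x|\}.
$$
The quantity in (a) is at most $(e^\gamma/2)^n$, and the one in (b) is at most $(e^\gamma\rho^2)^n\leq(1.1\rho)^n$.

For (c), let $|z|\leq\frac34$, $|x-z|\leq\frac34$ and $|y|\leq|x|$. Then
$$
2\left|x-\tfrac32z\right|^2+|y|^2=3|x-z|^2+\tfrac32|z|^2+|y|^2-|x|^2\leq\tfrac{81}{32}.
$$
So $(y,x)$ lies in an ellipsoid of volume $\omega_{2n}(81/32)^n2^{-n/2}$. Since $\omega_{2n}=2^{-n}e^{o(n)}\omega_n^2$, the quantity in (c) is at most
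$$
\left(\frac{81\,e^\gamma}{64\sqrt2}+o(1)\right)^n,\qquad\text{where}\quad\frac{81\,e^\gamma}{64\sqrt2}<0.9.
$$

Finally, \eqref{eq:zeta} and Lemma \ref{lem:sumsets}(ii) give
$$
\Lambda\zeta_r(G)\leq\left(e^\gamma(1-\sigma)(e(r+1))^{1/r}+o(1)\right)^n.
$$
As $e^\gamma(1-\sigma)<1$, hypothesis (d) holds for a large fixed $r$.

Apply the proposition to $M$, and also to the lattice obtained from $M$ by exchanging the two factors, which has the same law. With probability $1-o(1)$ both conclusions hold. Denote the resulting sets by $S_1,F_1$ and $S_2,F_2$, and let $N$ be the common constant.

\step{2} Call $v=(v^1,v^2)\in M$ \emph{long} if
$$
(1-\sigma)\sqrt2<|v^a|\leq\sqrt2\qquad\text{for }a=1,2.
$$
A nonzero vector of $M$ in $\sqrt2B_n\times\sqrt2B_n$ that is not long has a component in $S_1\cup S_2$. A \emph{slot} is a pair $(v,a)$ with $v$ long and $a\in\{1,2\}$, and its \emph{position} is $v^a$. We claim that, with probability $1-o(1)$,
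\begin{equation}\label{eq:separated}
\text{the positions of any two distinct slots are more than $4\kappa$ apart.}
\end{equation}

Suppose that $(v,a)\neq(w,b)$ are slots with $|v^a-w^b|\leq4\kappa$, and note that $4\kappa<0.26$. By \eqref{eq:siegel}, the expected number of such pairs with $v,w$ linearly independent is at most
$$
4\left(e^{2\gamma}(\sqrt2)^3\cdot4\kappa\right)^n=o(1).
$$
If $v$ and $w$ are proportional, then one of the vectors $v\pm w$ has both components of length at most $\sigma\sqrt2$, so it lies in $\frac12G$. By hypothesis (a), outside an event of probability $o(1)$ this forces $w=\pm v$. If $a=b$, then $w=-v$ and $2|v^a|\leq4\kappa$, which is impossible. If $a\neq b$, then $|v^1\mp v^2|\leq4\kappa$, and the expected number of such long vectors is at most $2(e^\gamma\sqrt2\cdot4\kappa)^n=o(1)$. This proves the claim.

For large $n$, fix a lattice $M$ satisfying \eqref{eq:separated} and the conclusions of Step 1.

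\step{3} For each pair $\{v,-v\}$ of long vectors, choose $a\in\{1,2\}$ by an independent fair coin, and declare the slots $(v,a)$ and $(-v,a)$ \emph{selected}. Let $S_3=-S_3$ be the set of positions of the selected slots, and put $\ell=n^2$. We claim that, with probability $1-o(1)$ over the coins, there are no points $p_1,\dots,p_\ell\in B_n$ such that
\begin{equation}\label{eq:clique}
\text{for all }i\neq j,\quad|p_i-p_j|<\sqrt2\ \text{ and some }x_{ij}\in S_3\text{ cuts }p_i-p_j.
\end{equation}

Suppose that such points exist, and write $d_{ij}=|p_i-p_j|^2$. For $i\neq j$, \eqref{eq:cut} gives
$$
2-4\sigma\leq d_{ij}\leq2\qquad\text{and}\qquad|p_i-p_j-x_{ij}|^2\leq2-2(1-\sigma)^2\leq\kappa^2.
$$
Let $(i,j)\neq(k,l)$ be ordered pairs with $i\neq j$ and $k\neq l$. At least one of $d_{ik}$ and $d_{jl}$ is nonzero, so
$$
|(p_i-p_j)-(p_k-p_l)|^2=d_{ij}+d_{kl}+d_{ik}+d_{jl}-d_{il}-d_{jk}\geq3(2-4\sigma)-4>4\kappa^2.
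$$
Thus the $\ell(\ell-1)$ vectors $x_{ij}$ are distinct.

Fix in advance a $(\kappa/2)$-net of $B_n$ with at most $(1+4/\kappa)^n\leq65^n$ points, and let $z_i$ be a net point nearest to $p_i$. Then $|z_i-z_j-x_{ij}|\leq2\kappa$. By \eqref{eq:separated}, at most one slot has its position within $2\kappa$ of $z_i-z_j$. So the tuple $(z_1,\dots,z_\ell)$ determines, independently of the coins, $\ell(\ell-1)$ distinct slots, and all of them must be selected. Each coin concerns four slots, so this prescribes the outcome of at least $\ell(\ell-1)/4$ coins. Summing over the tuples, we find that points satisfying \eqref{eq:clique} exist with probability at most
$$
65^{n\ell}\,2^{-\ell(\ell-1)/4}=o(1).
$$
We fix an outcome of the coins for which there are no such points.

\step{4} Let $D=D(S_1\cup S_2\cup S_3)$ and $C=\frac12D$. Every nonzero vector of $M$ in $\sqrt2B_n\times\sqrt2B_n$ has a component in $S_1\cup S_2\cup S_3$. By \eqref{eq:avoid}, the lattice $M$ is $(D\times D)$-admissible, and so
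\begin{equation}\label{eq:lower}
\dlat(C\times C)\geq e^{\gamma n}\left(\frac{\vol(C)}{\omega_n}\right)^2.
\end{equation}

It remains to bound $\delta(C)$. Let $W=(1-\ep)B_n\setminus(F_1\cup F_2)$ and let $X\subset W$ be $D$-admissible. Color each pair $\{p,q\}\subset X$ by the least $i\in\{1,2,3\}$ such that $p-q\notin\inte D(S_i)$. By Step 1, there is no monochromatic set of size $N$ in color $1$ or in color $2$. A pair of color $3$ has $|p-q|<\sqrt2$, and its difference is cut by an element of $S_3$. So Step 3 excludes monochromatic sets of size $\ell$ in color $3$.

Recall the Erd\H{o}s--Szekeres bound $R(a,b)\leq\binom{a+b-2}{a-1}$ for Ramsey numbers (see \cite{GRS}). It shows first that no set of size $4^N$ uses only the colors $1$ and $2$, and then that
$$
\#X\leq\binom{4^N+n^2}{4^N}=n^{O(1)},
$$
because $N$ does not depend on $n$. Lemma \ref{lem:window} now gives, for large $n$,
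$$
\delta(C)\leq\frac{n^{O(1)}\vol(C)}{((1-\ep)^n-2\cdot0.8^n)\,\omega_n}\leq e^{2\ep n}\,\frac{\vol(C)}{\omega_n}.
$$
Combining this with \eqref{eq:lower}, we obtain
$$
\dlat(C\times C)\geq e^{(\gamma-4\ep)n}\delta(C)^2=e^{n/4000}\delta(C)^2.
$$
This completes the proof of Theorem \ref{thm:square}.\qed

\end{document}
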